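\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\X}{\widetilde X}
\newcommand{\tL}{\widetilde\Lambda}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\newcommand{\Km}{\mathrm{Kum}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Amp}{Amp}
\DeclareMathOperator{\Mov}{Mov}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\GL}{GL}
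\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\id}{id}

\title{A uniform cone theorem for Enriques manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Morrison--Kawamata cone conjecture is known for each Enriques manifold taken separately. We prove that it holds uniformly: once the deformation type of the universal cover is fixed, only finitely many nef cones, movable cones, chamber decompositions and group actions occur, up to integral isomorphism. It is enough to fix the dimension, unless the cover has $b_2=4$. For covers of $K3^{[n]}$ or generalized Kummer type, we bound the number of minimal models of an Enriques manifold of Picard number $\rho$ by $n^{\binom{\rho+1}{2}-1+o(1)}$. This exponent is attained by every deformation of the standard examples.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
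\tableofcontents

\section{Introduction}

Following \cite{BNWS,OS}, we call \emph{Enriques manifold} a quotient $X=\X/G$ of an irreducible holomorphic symplectic (IHS) manifold by a non-trivial finite group acting freely. The group $G$ is then cyclic and acts faithfully on the line of holomorphic $2$-forms. Hence $H^2(X,\cO_X)=0$, the manifold $X$ is projective, and $K_X$ is torsion. These manifolds fall within the scope of the following conjecture of Morrison and Kawamata \cite{Mor,Kaw}. In it, $\Nef^+(X)$ and $\Mov^+(X)$ are the convex hulls of the rational points of the nef cone and of the closed movable cone.

\begin{conj}\label{conj}
Let $X$ be a complex projective manifold with $K_X\equiv 0$.
\begin{enumerate}[label={\rm(\arabic*)}]
\item The action of $\Aut(X)$ on $\Nef^+(X)$ has a rational polyhedral fundamental domain.
\item The action of $\Bir(X)$ on $\Mov^+(X)$ has a rational polyhedral fundamental domain.
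\end{enumerate}
\end{conj}

The conjecture holds for K3 and Enriques surfaces \cite{Ste,Nam}, for abelian varieties and their \'etale quotients \cite{Pre,MQ}, and for IHS manifolds \cite{Mar11,MY,AV17,AV20}. Pacienza and Sarti \cite{PS} proved it for those Enriques manifolds for which $G$ acts trivially on the Picard group of $\X$, in particular for very general ones of prime index. Gachet \cite{Gac} then treated all Enriques manifolds, as part of a theorem on finite quotients of products of abelian and symplectic varieties.

These results concern one manifold at a time. In a family of Enriques manifolds, however, the Picard number of $\X$ can jump on a dense set, and both the cones and the groups can change under specialization. One may therefore ask whether the fundamental domains can become arbitrarily complicated. For Enriques surfaces they cannot, as follows from the work of Barth--Peters, Nikulin and Namikawa \cite{BP,Nik,Nam}. We answer the question in all dimensions.

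Let $X$ be a normal $\Q$-factorial projective variety. We write $N^1(X)$ for the lattice of Weil divisors modulo numerical equivalence, $\Amp(X)$ for the ample cone and $\Mov^\circ(X)$ for the interior of the movable cone. By $\Bir(X)$ we mean the group of birational self-maps which are isomorphisms in codimension one; in the setting of Conjecture~\ref{conj} this is no restriction. The \emph{Mori chambers} of $X$ are the ample cones of its small $\Q$-factorial modifications. The \emph{cone data} of $X$ consist of
\[
N^1(X),\quad \Amp(X),\quad \Mov^\circ(X),\quad \text{the set of Mori chambers},\quad \Aut^*(X),\quad \Bir^*(X),
\]
where a star denotes the image in $\GL(N^1(X))$. An isomorphism of cone data is an isomorphism of free abelian groups which matches the other five items.

\begin{thm}\label{thm:uniform}
Fix a dimension and finitely many deformation types of IHS manifolds. Consider all varieties of that dimension of the form
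\[
X=(A\times Y_1\times\dots\times Y_r)/G,\qquad H^2(X,\cO_X)=0,
\]
where $A$ is an abelian variety or a point, the $Y_i$ are projective IHS manifolds of the given types, and $G$ is any finite group of automorphisms. Their cone data fall into finitely many isomorphism classes, and each class satisfies both conclusions of Conjecture~\ref{conj}.
\end{thm}

Thus one finite list of rational polyhedral cones supplies the fundamental domains of all these varieties at once. The existence of a fundamental domain for a single $X$ is essentially Gachet's theorem, and the new point is the finiteness. The closest statement we know of in higher dimension is due to Denisi, Onorati, Rizzo and Viktorova \cite{DORV}: for IHS manifolds of a known deformation type, a given N\'eron--Severi lattice supports finitely many movable cones.

The next theorem gathers what we obtain for Enriques manifolds. Let $\mu(X)$ be the number of minimal models of $X$ up to isomorphism. This is the number of $\Bir(X)$-orbits of Mori chambers, so it measures the size of a fundamental domain in the movable cone. By the \emph{standard examples} we mean the examples from \cite{BNWS,OS} listed in \cite[Section~4.1]{PS}. These are the quotients of $S^{[n]}$, with $S$ the K3 cover of an Enriques surface, and the quotients of index $2$, $3$ and $4$ of $\Km_n(E\times E')$, with $E$ and $E'$ elliptic curves.

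\begin{thm}\label{thm:enriques}
Let $X=\X/G$ range over the Enriques manifolds of dimension $2n\geq 4$. Write $\rho=\rho(X)$ and $e(\rho)=\binom{\rho+1}{2}-1$.
\begin{enumerate}[label={\rm(\roman*)}]
\item For each $n$, the manifolds $X$ with $(b_2(\X),\rho)\neq(4,2)$ have only finitely many cone data up to isomorphism.
\item For every $\eps>0$ there is a constant $C_\eps$, depending on $\eps$ alone, such that
\[
\mu(X)\leq C_\eps\, n^{e(\rho)+\eps}
\]
whenever $\X$ is of $K3^{[n]}$ or $\Km_n$ type.
\item There is an absolute constant $c>0$ such that $\mu(X)\geq c\,n^{e(\rho)}$ for every deformation $X$ of a standard example.
\end{enumerate}
\end{thm}

In particular, every deformation of a standard example has $n^{65+o(1)}$ minimal models in the Hilbert scheme case ($\rho=11$), and $n^{5+o(1)}$ in the Kummer case ($\rho=3$).

We outline the proof of Theorem~\ref{thm:uniform} for an Enriques manifold. The invariant lattice $M=H^2(\X,\Z)^G$ has finitely many possible shapes. One arithmetic group $\Gamma_0\subset O(M)$ acts by Hodge monodromy operators for all the complex structures at once. The walls of $\X$ depend on its whole Picard lattice, but their traces on $M$ belong to a fixed arrangement with finitely many $\Gamma_0$-orbits. Each $X$ selects some of these orbits, which leaves finitely many choices. We pass from walls to fundamental domains by the method of Sterk and Markman--Yoshioka \cite{Ste,MY}, and from $\X$ to $X$ by the commutator argument of \cite{PS}. For Theorem~\ref{thm:enriques}(ii) and (iii) we count chambers by geometry of numbers in the Mukai lattice. The exponent $e(\rho)$ is the number of free entries of the Gram matrix attached to a vertex of the arrangement.

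We close with the limits of these results. Item~(i) uses the finiteness of the deformation types of IHS manifolds of given dimension with $b_2\geq5$. Engel and Mauri \cite{EM} recently derived this from their proof of the SYZ conjecture; see also \cite{EFGMS,OAI}. The only other use of \cite{EM} is in the case $b_2=4$ of Lemma~\ref{lem:walls}. We could not remove the exception in (i). No IHS manifold with $b_2=4$ is known, and by Theorem~\ref{thm:uniform} the exception disappears if such manifolds form finitely many deformation types in each dimension. We prove nothing about manifolds with a strict Calabi--Yau factor.

\section{Preliminaries}

\subsection{Cones}
Let $M$ be a free abelian group of finite rank, and let $C\subset M_\R$ be an open convex cone whose closure contains no line. Let $C_+$ be the convex hull of $\overline C\cap M_\Q$, and let $\GL(M,C)$ be the stabilizer of $C$ in $\GL(M)$. A subgroup $\Gamma\subset\GL(M,C)$ is \emph{of polyhedral type} on $C$ if $C\subset\Gamma\cdot\Pi$ for some rational polyhedral cone $\Pi\subset C_+$.

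\begin{lem}[Looijenga]\label{lem:loo}
Let $\Gamma$ be of polyhedral type on $C$. Then $\Gamma$ has a rational polyhedral fundamental domain on $C_+$, is finitely presented, and has finite index in $\GL(M,C)$. Every subgroup of finite index in $\GL(M,C)$ is of polyhedral type.
\end{lem}

\begin{proof}
The first two assertions are \cite[Application~4.14 and Corollary~4.15]{Loo}. By the Siegel property \cite[Theorem~3.8]{Loo}, for rational polyhedral cones $\Pi,\Pi'\subset C_+$ only finitely many $\gamma\in\GL(M,C)$ satisfy $\gamma\Pi'\cap\Pi\cap C\neq\emptyset$. Fix a rational $x\in C$. Every right coset of $\Gamma$ has an element sending $x$ into $\Pi$, so there are finitely many cosets. For the last assertion, replace $\Pi$ by the sum of finitely many of its translates.
\end{proof}

By Ash's theorem \cite[Chapter~II]{AMRT}, if $C$ is homogeneous and self-dual and its automorphism group is defined over $\Q$, then the arithmetic subgroups of that group are of polyhedral type. This applies to the positive cone of a lattice of signature $(1,\rho-1)$ and to the subgroups of finite index in its orthogonal group which preserve that cone.

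Fix $\Gamma$ and $\Pi$ as in the definition. An \emph{admissible arrangement} is a $\Gamma$-invariant set of rational hyperplanes, all meeting $C$, of which only finitely many meet $\Pi\cap C$. By the Siegel property it is locally finite in $C$. Its \emph{chambers} are the connected components of the complement in $C$ of its hyperplanes.

\begin{lem}\label{lem:arr}
An admissible arrangement has finitely many $\Gamma$-invariant subsets and finitely many $\Gamma$-orbits of chambers. The stabilizer in $\Gamma$ of a chamber $D$ is of polyhedral type on $D$.
\end{lem}

\begin{proof}
Every orbit of hyperplanes has a member meeting $\Pi\cap C$, which gives the first claim. The hyperplanes cut $\Pi$ into finitely many full-dimensional rational polyhedral cones $\Pi_j$, and the interior of $\Pi_j$ lies in a chamber $D_j$. A point $x\in D$ lies in some $\gamma\Pi_j$, and then $\gamma D_j=D$. This gives the second claim. For each $j$ with $D_j\in\Gamma\cdot D$, choose $\gamma_j\in\Gamma$ with $\gamma_jD_j=D$. For $x$ and $\gamma$ as above, $\gamma\gamma_j^{-1}$ stabilizes $D$. So the translates of $\sum_j\gamma_j\Pi_j\subset D_+$ under the stabilizer cover $D$.
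\end{proof}

\begin{lem}[{\cite[Proposition~3.4]{MY}}]\label{lem:MY}
Let $(M,q)$ be a lattice of signature $(1,\rho-1)$ with positive cone $\cP$. Let $\Pi\subset\cP_+$ be a rational polyhedral cone and let $N>0$. Then only finitely many $u\in M$ satisfy $-N\leq q(u)<0$ and $u^\perp\cap\Pi\cap\cP\neq\emptyset$.
\end{lem}

\subsection{Basic facts on IHS manifolds}
Fix a deformation type. For each $Y$ of this type we identify $H^2(Y,\Z)$, by some parallel transport, with a fixed lattice $L$ carrying the Beauville--Bogomolov--Fujiki form $q$. Let $\Mon\subset O(L)$ be the monodromy group. We shall use the following results.

\begin{enumerate}[label={\rm(H\arabic*)}]
\item The group $\Mon$ has finite index in $O(L)$ and contains the image of $\nu\colon\Bir(Y)\to O(L)$. The kernel $K$ of $\nu$ is a finite group of automorphisms and is a deformation invariant \cite{Ver,Huy,HT}.
\item There is a $\Mon$-invariant set $\Delta\subset L$ of primitive vectors of negative square with the following property. For every $Y$, the K\"ahler cone is a connected component of the complement, in the positive cone, of the \emph{walls} $w^\perp$ with $w\in\Delta\cap\NS(Y)$ \cite{AV15,Mon15}. If $b_2\geq5$, then $q$ is bounded on $\Delta$ \cite{AV17,AV20}.
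\item Let $Y$ be projective. The group of monodromy operators preserving the Hodge structure has a normal reflection subgroup $W_Y$ whose mirrors are walls. The group $W_Y$ acts simply transitively on the chambers which its mirrors cut out of the positive cone of $N^1(Y)_\R$, and $\Mov^\circ(Y)$ is one of these chambers. The chambers which all the walls cut out of $\Mov^\circ(Y)$ are the ample cones of the IHS manifolds birational to $Y$. See \cite[Sections~5 and~6]{Mar11} and \cite{AV15}.
\item Let $Y$ be projective, and let $\gamma\in\Mon$ preserve the Hodge structure. If $\gamma$ maps a point of $\Amp(Y)$ into $\Amp(Y)$, it is induced by an automorphism. If it maps a point of $\Mov^\circ(Y)$ into $\Mov^\circ(Y)$, it is induced by a birational map \cite[Theorems~1.3 and~6.18]{Mar11}.
\end{enumerate}

The classes in the positive cone of $N^1(Y)_\R$ are big. So by (H3) and \cite[Corollary~1.1.5]{BCHM}, the walls are locally finite in that cone, whatever $b_2$ is.

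\subsection{Basic facts on finite quotients}
Let $\X=A\times Y_1\times\dots\times Y_r$ and $\pi\colon\X\to X=\X/G$ be as in Theorem~\ref{thm:uniform}. An automorphism of $\X$ is the product of an automorphism of $A$ and an automorphism of $\prod Y_i$, and the latter permutes the factors \cite[Section~3]{Bea}. By the K\"unneth formula, $N^1(\X)$, $\Amp(\X)$ and $\Mov^\circ(\X)$ are the products of the corresponding objects of the factors. A \emph{wall} of $\X$ is the preimage of a wall of some $Y_i$.

\begin{lem}\label{lem:quot}
Put $M=N^1(\X)^G$. The map $\pi^*$ identifies $N^1(X)$ with a lattice between $|G|M$ and $M$. It identifies $\Amp(X)$ with $\Amp(\X)\cap M_\R$ and $\Mov^\circ(X)$ with $\Mov^\circ(\X)\cap M_\R$. The Mori chambers of $X$ are the chambers cut out of $\Mov^\circ(X)$ by the walls of $\X$.
\end{lem}

\begin{proof}
We have $\pi^*\pi_*=\sum_{g\in G}g^*$, and both $\pi^*$ and $\pi_*$ preserve ampleness and movability. This proves all but the last assertion.

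For a rational class $x\in\Mov^\circ(\X)$, let $\X\dashrightarrow\X_x$ be its ample model. By (H3), $x$ is nef and big on some model $A\times\prod Y_i'$. By the base point free theorem, $\X_x$ is obtained by contracting the face of the nef cone which has $x$ in its relative interior. Hence two classes have the same ample model if and only if they have the same position with respect to every wall.

If $x$ is $G$-invariant, its ample model on $X$ is $X_x=\X_x/G$, and $\X_x$ is the normalization of $X_x$ in the function field of $\X$. So the same criterion holds on $X$. Finally, $X_x$ is a small modification of $X$, and it is $\Q$-factorial exactly when its ample cone is open in $M_\R$.
\end{proof}

\section{Proof of Theorem~\ref{thm:uniform}}\label{sec:proof}

We begin with one IHS factor. Fix a deformation type. Consider the pairs $(Y,G)$ where $Y$ is projective of this type and $G\subset\Aut(Y)$ is a finite group with $H^{2,0}(Y)^G=0$.

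An arithmetic group has finitely many conjugacy classes of finite subgroups \cite[Theorem~4.3]{PR}. After dividing the pairs into finitely many collections and changing the parallel transports, we may thus assume that $\overline G=\nu(G)\subset\Mon$ is the same for all of them. Put $M=L^{\overline G}$. This is a Hodge substructure with no $(2,0)$-part, so $M=N^1(Y)^G$. It contains an ample class and has signature $(1,\rk M-1)$. We may also assume that the positive cone $\cP\subset M_\R$ is the same for all pairs. Set
\[
\Gamma_0=\{\gamma\in\Mon:\ \gamma|_{M^\perp}=\id,\ \gamma\cP=\cP\}.
\]
An isometry of $M$ acting trivially on $M^\vee/M$ extends to $L$ by the identity on $M^\perp$. By (H1), $\Gamma_0$ is therefore a subgroup of finite index in $O(M)$, and it is of polyhedral type on $\cP$. It commutes with $\overline G$. Since $H^{2,0}(Y)\subset M^\perp_{\mathbb C}$, it preserves the Hodge structure of \emph{every} $Y$ in the collection.

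Let $\cH_Y$ be the set of traces on $M_\R$ of those walls of $Y$ which meet $\cP$. These traces are hyperplanes, because $M$ contains an ample class. Let $\cH'_Y\subset\cH_Y$ be the subset coming from the mirrors of $W_Y$. Both sets are $\Gamma_0$-invariant. The cone $D=\Amp(Y)\cap M_\R$ is a chamber of $\cH_Y$, and $D'=\Mov^\circ(Y)\cap M_\R$ is the chamber of $\cH'_Y$ which contains $D$.

\begin{lem}\label{lem:walls}
There is one admissible arrangement for $(\cP,\Gamma_0)$ which contains all the $\cH_Y$.
\end{lem}

\begin{proof}
Let $w\in\NS(Y)_\Q$, and let $w_M$ be its orthogonal projection to $M_\Q$. The difference $w-w_M$ is an algebraic class orthogonal to an ample class, so its square is at most $0$. Hence
\begin{equation}\label{eq:trace}
u:=\sum_{g\in\overline G}gw=|\overline G|\,w_M\quad\text{satisfies}\quad q(u)\geq|\overline G|^2q(w).
\end{equation}
The trace of $w^\perp$ on $M_\R$ is $u^\perp$. If this is a hyperplane meeting $\cP$, then $q(u)<0$. Suppose that $b_2\geq5$, and choose $N$ with $q\geq-N$ on $\Delta$. By Lemma~\ref{lem:MY}, the hyperplanes $u^\perp$ with $u\in M$ and $-|\overline G|^2N\leq q(u)<0$ form the required arrangement.

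Now let $b_2\leq4$. If $\rk M=1$, then $\cH_Y$ is empty. Otherwise $b_2=4$ and $M=\NS(Y)$ has rank $2$. Then $\cH_Y$ is given by $\Delta\cap M$ and does not depend on $Y$, so we need only check that it is admissible. If $M$ is anisotropic, then $\cP_+\setminus\{0\}=\cP$, and admissibility follows from local finiteness.

If $M$ is isotropic, then $O(M)$ is finite. By (H3) it suffices to show that the walls do not accumulate at an isotropic integral class $f\neq0$ in the closure of $\Mov^\circ(Y)$. A very general deformation of $(Y,f)$ has N\'eron--Severi group of rank one, so $f$ is nef on it by (H2). A nef line bundle on an IHS manifold is semiample \cite[Theorem~1.1]{EM}. By semicontinuity, a multiple of $f$ is effective on $Y$. Log minimal model programs on projective IHS manifolds terminate \cite{LP}, and a program for $f$ contracts no divisor since $f$ is a limit of movable classes. Thus $f$ is nef on a small $\Q$-factorial modification of $Y$. The ample cone of this model is adjacent to $f$ and meets no wall.
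\end{proof}

\begin{prop}\label{prop:ihs}
Up to $\Gamma_0$, the triple $(\cH_Y,D,D')$ takes finitely many values. To each value one can attach groups $\Gamma_1,\Gamma_1'\subset\Gamma_0$, of polyhedral type on $D$ and $D'$ respectively, with the following property. For every $(Y,G)$ giving this value, the elements of $\Gamma_1$ (resp.\ $\Gamma_1'$) are induced by automorphisms (resp.\ birational maps) of $Y$ commuting with $G$.
\end{prop}

\begin{proof}
By Lemmas~\ref{lem:walls} and~\ref{lem:arr}, there are finitely many possibilities for $\cH_Y$ and $\cH_Y'$, and then finitely many for $D$ up to $\Gamma_0$. These determine $D'$.

The stabilizer $\Gamma_D\subset\Gamma_0$ of $D$ is of polyhedral type on $D$, by Lemma~\ref{lem:arr}. By (H4), the group $\widetilde\Gamma=\nu^{-1}(\Gamma_D)$ consists of automorphisms and maps onto $\Gamma_D$. Since $\Gamma_D$ commutes with $\overline G$, the group $\widetilde\Gamma$ acts by conjugation on the set of homomorphisms $G\to\Aut(Y)$ lifting $\nu|_G$. As $|G|\leq|K||\overline G|$, this set has at most $s=|K|^{|K||\overline G|}$ elements. So the centralizer of $G$ in $\widetilde\Gamma$ has index at most $s$, and so does its image in $\Gamma_D$.

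The group $\Gamma_D$ is finitely generated, by Lemma~\ref{lem:loo}. The intersection $\Gamma_1$ of all its subgroups of index at most $s$ therefore has finite index. It is of polyhedral type and does not depend on $(Y,G)$. The same argument, applied to $\cH'_Y$ and to birational maps, gives $\Gamma_1'$.
\end{proof}

For the abelian factor we follow Prendergast-Smith \cite{Pre} and Monti--Quedo \cite{MQ}, except that we choose an algebra of endomorphisms which does not depend on the complex structure.

\begin{prop}\label{prop:ab}
Consider abelian varieties $A$ of fixed dimension with an action of a group $G$ of bounded order such that $H^{2,0}(A)^G=0$. Put $M=N^1(A)^G$ and $D=\Amp(A)\cap M_\R$. One can choose for each $(A,G)$ a group $\Gamma_1$ of polyhedral type on $D$, induced by automorphisms commuting with $G$, so that the triples $(M,D,\Gamma_1)$ fall into finitely many isomorphism classes.
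\end{prop}

\begin{proof}
As before, we may fix $|G|$, the lattice $H=H_1(A,\Z)$ and the image of $G$ in $\GL(H)$. Then $M$ is the group of all invariant alternating forms on $H$. The cone $D$ is one of the finitely many connected components of the set of non-degenerate forms in $M_\R$, so we may fix it too.

View the forms as maps $H\to H^\vee$. Let $B\subset\End(H_\Q)$ be the algebra generated by the elements $\alpha^{-1}\beta$, where $\alpha,\beta\in M$ and $\alpha$ is non-degenerate. It does not depend on $A$, and it commutes both with the image of $G$ and with the complex structure of each $A$. Hence $B_\R^\times$ acts on $M_\R$ by pull-back and preserves $D$.

Fix an ample $\alpha\in M$. Then $\alpha^{-1}M_\R$ is the set of Rosati-symmetric elements of $\End(A)_\R$ which commute with the image of $G$. This is a Euclidean Jordan algebra, and $\alpha^{-1}D$ is its cone of positive elements. So $D$ is homogeneous and self-dual, and the identity component of its automorphism group is generated by the maps $y\mapsto uyu$ with $u$ positive \cite[Chapter~III]{FK}. These maps come from $B_\R^\times$. It follows that this identity component is defined over $\Q$, and that arithmetic subgroups of $B^\times$ have arithmetic image in it \cite[Theorem~4.1]{PR}. Let $\Gamma_1$ be the image of the group of all $\gamma\in B\cap\GL(H)$ which are congruent to the identity modulo $|G|$. It is of polyhedral type by Ash's theorem.

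The translation parts of the elements of $G$ form a cocycle with values in $A$. The group $H^1(G,A)$ is killed by $|G|$, and $A$ is divisible. So after a change of origin the translation parts are $|G|$-torsion points. Each $\gamma$ as above fixes these points, and therefore commutes with $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
The elements of $G$ which act by a translation on $A$ and trivially on $\prod Y_i$ form a normal subgroup. Dividing by it, we may assume that it is trivial. Then the kernel of the action of $G$ on $H^1(A,\Z)\oplus\bigoplus H^2(Y_i,\Z)$ embeds in the product of the kernels $K$ of the $Y_i$. The image of this action has bounded order, by Minkowski's theorem. Hence $|G|$ is bounded.

Let $Y_1,\dots,Y_t$ represent the $G$-orbits of IHS factors. Let $G_i\subset\Aut(Y_i)$ be the image of the stabilizer of the $i$-th factor. The vanishing of $H^2(X,\cO_X)$ gives $H^{2,0}(A)^G=0$ and $H^{2,0}(Y_i)^{G_i}=0$. Projection to the chosen factors identifies
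\[
M=N^1(\X)^G\quad\text{with}\quad N^1(A)^G\oplus\bigoplus_{i=1}^tN^1(Y_i)^{G_i}.
\]
Under this identification the invariant ample and movable cones are products, and the traces of the walls are the pull-backs of the $\cH_{Y_i}$. An automorphism or birational map $\varphi$ of $Y_i$ commuting with $G_i$ extends to one of $\X$ commuting with $G$: it acts by $g\varphi g^{-1}$ on the factor $g(Y_i)$, and trivially on the factors outside this orbit.

By Lemma~\ref{lem:quot} and Propositions~\ref{prop:ihs} and~\ref{prop:ab}, we may now divide the varieties $X$ into finitely many collections, in each of which $N^1(X)$, $\Amp(X)$, $\Mov^\circ(X)$ and the Mori chambers are fixed. We may also fix the products $\Gamma$ and $\Gamma'$ of the groups given by the two propositions; for $A$ we use the same group in both products. They are of polyhedral type on $\Amp(X)$ and $\Mov^\circ(X)$. Maps commuting with $G$ descend to $X$, so
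\[
\Gamma\subset\Aut^*(X)\subset\GL(N^1(X),\Amp(X)),\qquad
\Gamma'\subset\Bir^*(X)\subset\GL(N^1(X),\Mov^\circ(X)).
\]
By Lemma~\ref{lem:loo}, in each chain the first group has finite index in the last. This leaves finitely many possibilities for $\Aut^*(X)$ and $\Bir^*(X)$. The same lemma gives the fundamental domains.
\end{proof}

\begin{rmk}
The hypothesis $H^2(X,\cO_X)=0$ cannot be dropped. For each prime $p$ there is a K3 surface with Picard lattice $\langle4\rangle\oplus\langle-4p\rangle$. Its ample cone is the whole positive cone, and the slopes of the boundary rays generate $\Q(\sqrt p)$. These cone data are pairwise non-isomorphic.
\end{rmk}

\section{Further results}

We first draw some geometric consequences of Theorem~\ref{thm:uniform}. We then count minimal models, from above in Section~\ref{ss:upper} and from below in Section~\ref{ss:lower}.

\subsection{Uniform bounds}

\begin{prop}\label{prop:bounds}
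For each deformation type of IHS manifolds there is a constant $C$ such that every Enriques manifold $X$ with universal cover of this type has
\begin{enumerate}[label={\rm(\alph*)}]
\item at most $C$ minimal models;
\item at most $C$ contractions, birational or of fibre type, up to automorphisms;
\item a very ample line bundle of degree at most $C$.
\end{enumerate}
Moreover, only finitely many abstract groups occur as $\Aut(X)$ or $\Bir(X)$.
\end{prop}

\begin{proof}
We use the notation of Section~\ref{sec:proof}, with $Y=\X$. An element of $\Gamma_0$ relating two chambers inside $D'$ stabilizes $D'$, and $\Gamma_1'$ has finite index in this stabilizer. So $\mu(X)$ is finite by Lemma~\ref{lem:arr}. It depends only on the cone data, which gives (a).

Let $\Pi$ be a rational polyhedral fundamental domain in $\Nef^+(X)$. Two semiample classes in the relative interior of the same face of $\Pi$ vanish on the same curves. So the number in (b) is at most the number of faces of $\Pi$, and $\Pi$ can be taken from a finite list.

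By Proposition~\ref{prop:ihs}, $D$ contains an integral class $h$ with $q(h)$ bounded. The class $|G|h$ descends to $X$ and has bounded volume, by the Fujiki relation. As $K_X\equiv0$, the Koll\'ar--Matsusaka theorem \cite{KM} gives (c).

The lifts to $Y$ of the elements of $\Bir(X)$ acting trivially on $N^1(X)$ fix an ample class, so they form a finite group. Its order is bounded by (H1) and Minkowski's theorem. Thus $\Aut(X)$ and $\Bir(X)$ are extensions of one of finitely many finitely presented groups by a kernel of bounded order. Such an extension is determined by the action on the kernel of lifts of the generators and by the values of the relators. There are finitely many choices.
\end{proof}

\subsection{The upper bound for $K3^{[n]}$ and $\Km_n$ type}\label{ss:upper}
Let $X=Y/G$ be an Enriques manifold with $Y$ of $K3^{[n]}$ or $\Km_n$ type, and put $m=n-1$ or $m=n+1$ respectively. Then $L=v^\perp$, where $v$ is a primitive vector with $v^2=2m$ in the even unimodular lattice $\tL$ of signature $(4,20)$ or $(4,4)$. For $a\in\tL$, write
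\[
\bar a=a-\frac{(a,v)}{2m}\,v\in L_\Q .
\]
We need three known facts.

\begin{enumerate}[label={\rm(M\arabic*)}]
\item Every element of $\Mon$ extends to an isometry of $\tL$ sending $v$ to $\pm v$. Conversely, an isometry of $\tL$ of determinant $1$ which fixes $v$ and preserves the orientation of the positive $3$-spaces of $L_\R$ restricts to an element of $\Mon$. See \cite[Section~9]{Mar11} and \cite{Mar23,Mon16}.
\item Every element of $\Delta$ is proportional to some $\bar a$ with $a^2\geq-2$ and $0\leq(a,v)\leq m$. Conversely, if
\begin{equation}\label{eq:wall}
a^2\geq0,\qquad 0<(a,v)\leq m,\qquad q(\bar a)<0,
\end{equation}
then $\bar a$ is proportional to an element of $\Delta$. See \cite{BM,BHT,Yos} and \cite[Section~2]{KLM}.
\item The kernel $K$ is trivial for $K3^{[n]}$ type, and is $(\Z/(n+1))^4\rtimes\{\pm1\}$ for $\Km_n$ type \cite{Bea,BNWS}.
\end{enumerate}

We keep the notation $M,\cP,\Gamma_0,\cH_Y,D'$ of Section~\ref{sec:proof}, and put $d=\rho(X)-1$. If $d=0$, then $\mu(X)=1$, so we assume $d\geq1$. From now on, the constants implied by $\ll$, $\asymp$ and $O(\cdot)$ are independent of $n$ and $X$.

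A primitive $|G|$-th root of unity is an eigenvalue of an isometry of $L$, so $|G|\ll1$. By (M1), the action of $G$ extends to $\tL$. Put
\[
\Lambda=\tL^G,\qquad M'=\{\bar a:\ a\in\Lambda\}\subset M^\vee .
\]
Either $v\in\Lambda$ and $M=v^\perp\cap\Lambda$, or $v\notin\Lambda$ and $\Lambda=M=M'$. Since $\tL$ is unimodular, it projects onto $\Lambda^\vee$ and onto $M^\vee$. Summing over $G$ gives
\begin{equation}\label{eq:dual}
|G|\Lambda^\vee\subset\Lambda,\qquad |G|M^\vee\subset M'.
\end{equation}
In particular $|\det\Lambda|\ll1$. Let $\Gamma$ be the group of isometries of $\Lambda$ which preserve $\cP$ and, if $v\in\Lambda$, fix $v$.

For a large absolute constant $N$, let $\cH^+$ be the $\Gamma$-invariant arrangement formed by the hyperplanes $u^\perp$ with $u\in M'$ and $-Nm\leq q(u)<0$. We regard it as a locally finite arrangement in the hyperbolic space $\HH=\{x\in\cP:q(x)=1\}$, which has dimension $d$. The vectors in the first part of (M2) satisfy $q(\bar a)\geq-2-m/2$. So \eqref{eq:trace} shows that $\cH_Y\subset\cH^+$.

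\begin{lem}\label{lem:reduce}
The number $\mu(X)$ is at most a constant times the number of $\Gamma$-orbits of chambers of $\cH^+$.
\end{lem}

\begin{proof}
The elements of $\Gamma$ of determinant $1$ which act trivially on $\Lambda^\vee/\Lambda$ form a subgroup of bounded index. They extend to $\tL$ by the identity on $\Lambda^\perp$, and by (M1) they lie in $\Gamma_0$. Hence the number of $\Gamma_0$-orbits of chambers of $\cH_Y$ satisfies the stated bound. Two chambers inside $D'$ which lie in one $\Gamma_0$-orbit are related by the stabilizer $\Gamma_{D'}\subset\Gamma_0$. It remains to show that $\Bir^*(X)$ contains a subgroup of bounded index of $\Gamma_{D'}$.

By (H4), $\Gamma_{D'}$ acts on the set of $K$-conjugacy classes of homomorphisms $G\to\Bir(Y)$ lifting $\nu|_G$. An element which fixes the class of the inclusion has a lift commuting with $G$. So it suffices to bound the size of this set. For $K3^{[n]}$ type it is a point. For $\Km_n$ type, consider the characteristic subgroup $K_0=(\Z/(n+1))^4$ of $K$. As $G$ is cyclic, there are at most two lifts modulo $K_0$. The $K_0$-conjugacy classes above one of them, if there are any, are parametrized by a group $H^1(G,K_0)$. This group is a subquotient of $K_0$ killed by $|G|$. So the set has at most $2|G|^4$ elements.
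\end{proof}

We shall twice use Khinchine's \emph{flatness theorem}; see \cite{KL}. It says that a convex body containing no point of a lattice has width $O(1)$ along some non-zero vector of the dual lattice, with a constant depending only on the rank.

\begin{lem}\label{lem:vertex}
If $N$ is large enough, every chamber of $\cH^+$ has a vertex in $\HH$.
\end{lem}

\begin{proof}
We show that every complete geodesic is crossed transversally by a member of $\cH^+$. This suffices: a face of positive dimension then differs from the totally geodesic subspace which it spans, so it has a face of smaller dimension.

For $x\in\HH$, consider the Euclidean norm $|y|_x^2=2q(x,y)^2-q(y)$. We have $|q(y,z)|\leq|y|_x|z|_x$. So the vectors of $M$ of norm less than $1$ are isotropic and mutually orthogonal, hence proportional. Thus the open horoballs $\{x:|f|_x<1\}$, for $\pm f\in M$ primitive and isotropic, are disjoint. None of them contains a complete geodesic. So our geodesic has a point $x$ at which all non-zero vectors of $M$ have norm at least $1$.

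By the flatness theorem and \eqref{eq:dual}, every point of $M_\R$ is at distance $O(1)$ from $M'$ in the norm $|\cdot|_x$. Let $y$ be a unit tangent vector of the geodesic at $x$. Choose $u\in M'$ at distance $O(1)$ from $ty$, where $t$ is a large constant. Then $-2t^2\leq q(u)<0$ and $|q(u,x)|<|q(u,y)|$. So $u^\perp$ crosses the geodesic, and it belongs to $\cH^+$ if $N\geq2t^2$.
\end{proof}

\begin{lem}\label{lem:emb}
Let $Q$ be a non-degenerate lattice of rank $\rk\Lambda-1$. Up to $O(\Lambda)$, it has $O_\eps(|\det Q|^\eps)$ primitive embeddings in $\Lambda$.
\end{lem}

\begin{proof}
Given an embedding, write $\Lambda=Q+\Z b$ and $b=c+y$, with $c\in Q^\vee$ and $y\perp Q$. Then $y^2=\det\Lambda/\det Q$. So the class of $c$ in $Q^\vee/Q$ determines the embedding up to $O(\Lambda)$, and
\[
c^2\equiv-\det\Lambda/\det Q\pmod\Z .
\]
Let $\ell\geq|\det Q/\det\Lambda|$ be the order of this element of $\Q/\Z$. It divides the order of $c$. Hence $c$ generates a subgroup of index $j\leq|\det\Lambda|\ll1$.

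If $c'$ comes from another embedding, then $jc'=kc$ in $Q^\vee/Q$ for some $k$, and $k^2\equiv j^2\pmod\ell$. This congruence has $O(2^{\omega(\ell)})$ solutions modulo $\ell$, where $\omega(\ell)$ is the number of prime factors of $\ell$. Each solution gives $O(1)$ classes $kc$, and each of these gives $O(1)$ classes $c'$. Finally $2^{\omega(\ell)}\ll_\eps\ell^\eps$.
\end{proof}

\begin{prop}\label{prop:upper}
We have $\mu(X)\ll_\eps m^{d(d+3)/2+\eps}$.
\end{prop}

\begin{proof}
By Lemmas~\ref{lem:reduce} and~\ref{lem:vertex}, it suffices to count the $\Gamma$-orbits of vertices of $\cH^+$, each weighted by the number of adjacent chambers. For a vertex $x$, let
\[
P=M'\cap x^\perp,\qquad Q=\Lambda\cap x^\perp .
\]
The lattice $P$ is negative definite of rank $d$. Let $\lambda_1\leq\dots\leq\lambda_d$ be its successive minima for the norm $\sqrt{-q}$, and let $u_1,\dots,u_d$ be a basis whose norms are $\asymp\lambda_i$. Choose $a_i\in\Lambda$ with $\bar a_i=u_i$ and $0\leq(a_i,v)<2m$. The $a_i$, together with $v$ if $v\in\Lambda$, form a basis of $Q$.

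The Gram determinant of $v,a_1,\dots,a_k$ is a non-zero integer, and it equals $2m$ times that of $u_1,\dots,u_k$. We apply Hadamard's inequality, and use that $d$ independent members of $\cH^+$ pass through $x$. This gives
\begin{equation}\label{eq:minima}
\lambda_1\cdots\lambda_k\gg m^{-1/2}\quad(1\leq k\leq d),\qquad\lambda_d\ll m^{1/2}.
\end{equation}
At the cost of a factor $O((\log 2m)^d)$, we may thus fix a dyadic interval for each $\lambda_i$.

There are at most $(2m)^d$ choices for the integers $(a_i,v)$. Once they are made, the integer
\[
(a_i,a_j)=q(u_i,u_j)+(a_i,v)(a_j,v)/2m
\]
lies in a known interval of length $O(\lambda_i\lambda_j)$. By Lemma~\ref{lem:emb}, each Gram matrix of $Q$ accounts for $O_\eps(m^\eps)$ orbits of vertices. So the number of orbits is
\[
\ll_\eps m^{d+\eps}\prod_{i\leq j}\max(1,\lambda_i\lambda_j).
\]

The number of members of $\cH^+$ through $x$ is $h\ll\prod_i(m^{1/2}/\lambda_i)$. An arrangement of $h$ hyperplanes through the origin of $\R^d$ has $O(h^{d-1})$ chambers. Multiplying, we find that the weighted count is
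\[
\ll_\eps m^{d+d(d-1)/2+\eps}\prod_{j=1}^dT_j,\qquad\text{where}\quad T_j=\max(1,\lambda_j^2)\prod_{i<j}\max\Bigl(1,\frac1{\lambda_i\lambda_j}\Bigr).
\]

It remains to check that $T_j\ll m$, which we do using \eqref{eq:minima}. The indices $i<j$ with $\lambda_i\lambda_j<1$ are $1,\dots,k$ for some $k\geq0$.
\begin{itemize}
\item If $k=0$, then $T_j=\max(1,\lambda_j^2)\ll m$.
\item If $k\geq1$ and $\lambda_j\geq1$, then $T_j=\lambda_j^{2-k}/(\lambda_1\cdots\lambda_k)\ll\lambda_jm^{1/2}\ll m$.
\item If $k\geq1$ and $\lambda_j<1$, then $T_j=\lambda_j^{-k}/(\lambda_1\cdots\lambda_k)\leq(\lambda_1\cdots\lambda_k)^{-2}\ll m$.
\end{itemize}
The resulting exponent is $2d+d(d-1)/2=d(d+3)/2$.
\end{proof}

\subsection{The lower bound for the standard examples}\label{ss:lower}
Now let $X$ be a deformation of a standard example. The action of $G$ on $\tL$ is unchanged by deformation. For the example itself, $\tL$ is the sum of a hyperbolic plane $U$, which contains $v$ and is fixed by $G$, and of the second cohomology of the underlying surface. The invariant part of the latter is $U(2)\oplus E_8(-2)$ for the K3 surface and $U$ for $E\times E'$; see \cite[Section~4.1]{PS}. Therefore
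\[
\Lambda=U\oplus U(k)\oplus F,\qquad (k,F,d)=(2,E_8(-2),10)\ \text{ or }\ (1,0,2).
\]
This lattice has signature $(2,d)$ and does not depend on $n$. If $e_1,f_1$ and $e_2,f_2$ are the standard isotropic bases of $U$ and $U(k)$, then $v=e_1+mf_1$. We fix a Euclidean norm $|\cdot|$ on $\Lambda_\R$, put $R=\sqrt m$, and assume that $m$ is large.

\begin{lem}\label{lem:orbit}
The orbit $O(\Lambda)\cdot v$ contains a set $\mathcal V$ of $\gg R^d$ vectors of norm $O(R)$.
\end{lem}

\begin{proof}
Choose $y\in F$ with $|y|\leq R$, and integers $p_1,p_2\in[R,2R]$ with $\gcd(p_1,kp_2)=1$. There are $\gg R^{d-2}R^2$ choices. Solve $p_1s_1+kp_2s_2=m-y^2/2$ in integers with $0\leq s_2<p_1$. Then $|s_1|\ll R$, and
\[
v'=p_1e_1+s_1f_1+p_2e_2+s_2f_2+y
\]
has square $2m$ and norm $O(R)$.

By coprimality there is an isotropic $f\in\Z f_1+\Z f_2$ with $(f,v')=1$. The vectors $v'-mf$ and $f$ form a standard basis of a hyperbolic plane. Its orthogonal complement has the same signature and discriminant form as $U(k)\oplus F$. It is thus an even unimodular lattice of signature $(1,d-1)$ rescaled by $k$, and so it is isometric to $U(k)\oplus F$. Hence $v'\in O(\Lambda)\cdot v$.
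\end{proof}

For each $v'\in\mathcal V$, choose $\varphi_{v'}\in O(\Lambda)$ sending $v$ to $v'$. The vectors $v'/R$ lie in a fixed compact subset of the quadric $\{z^2=2\}$. So we can choose a ball $B_{v'}$ of radius $1$ in the hyperbolic space $\varphi_{v'}(\HH)$ which consists of vectors of norm $O(1)$.

\begin{lem}\label{lem:small}
At least half of the volume of $B_{v'}$ is covered by chambers of $\varphi_{v'}(\cH_Y)$ of diameter $O(R^{-d-2})$.
\end{lem}

\begin{proof}
For $x\in B_{v'}$, choose an orthogonal basis $x,y_0,y_1,\dots,y_d$ of $\Lambda_\R$ with $y_0=v'/(\sqrt2R)$ and $y_i^2=-1$ for $i\geq1$. These bases stay in a compact set. For $a\in\Lambda_\R$ we use the coordinates $\xi=(a,x)$ and $\eta_i=(a,y_i)$. Put $\theta=1/(10(d+2))$, and let $\kappa$ be a large constant. Until $\kappa$ is chosen, the implied constants do not depend on it. Call $x$ \emph{good} if every translate of the box
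\[
|\xi|\leq\kappa R^{-d-1},\qquad|\eta_i|\leq\theta R\quad(0\leq i\leq d)
\]
contains a point of $\Lambda$.

We first bound the volume of the set of points which are not good. For such a point $x$, the flatness theorem gives a non-zero vector $b=sx+\sum t_iy_i$ of $\Lambda^\vee$ with $|s|\ll R^{d+1}/\kappa$ and $|t_i|\ll1/R$. So
\[
1\ll|b|\ll R^{d+1}/\kappa,\qquad|(b,v')|\ll1,
\]
and $x$ is at distance $O(1/(R|b|))$ from the line $\R b$. For a given $b$, these points $x$ form a set of volume $O((R|b|)^{-d})$.

The lattice $\Lambda^\vee\cap v'^\perp$ has rank $d+1$, and its successive minima are $\gg1$. Its determinant for the form of $\Lambda$ has absolute value $\asymp m$, so its Euclidean covolume is $\gg R$. The integer $(b,v')$ takes $O(1)$ values. By Minkowski's second theorem, for $T\gg1$ the number of relevant $b$ with $|b|\leq T$ is therefore $O(T^{d+1}/R+T^d)$. Summing over dyadic $T\ll R^{d+1}/\kappa$, we see that the points which are not good have volume
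\[
\ll\sum_T\Bigl(\frac{T^{d+1}}R+T^d\Bigr)(RT)^{-d}\ll\frac1\kappa+\frac{\log R}{R^d}.
\]
We now fix $\kappa$ so that, for large $m$, this is less than half the volume of $B_{v'}$.

Let $x$ be a good point lying on no wall. For each $i\in\{1,\dots,d\}$ and each sign there is an $a\in\Lambda$ with
\[
\kappa R^{-d-1}\leq\xi\leq3\kappa R^{-d-1},\qquad|\eta_0-R/\sqrt2|\leq\theta R,\qquad d\theta R\leq\pm\eta_i\leq(d+2)\theta R,
\]
and $|\eta_j|\leq\theta R$ for $j\neq0,i$. Then $a^2=\xi^2+\eta_0^2-\sum_{j\geq1}\eta_j^2$ is positive, and so is $(v'-a)^2$. We also have $0<(a,v')<2m$, and the projection of $a$ to $v'^\perp$ has negative square. Thus $a$ or $v'-a$ satisfies \eqref{eq:wall} with $v'$ in place of $v$. All classes of $M$ are algebraic, so by (M2) the hyperplane cut out by $a$ belongs to $\varphi_{v'}(\cH_Y)$.

A point of the chamber of $x$ is a positive multiple of some $x+\sum_{j\geq1}z_jy_j$, and it satisfies $\xi+\sum z_j\eta_j>0$ for each of these vectors $a$. Take $i$ with $|z_i|$ maximal, and take the sign opposite to that of $z_i$. Then
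\[
\sum_j z_j\eta_j\leq-d\theta R|z_i|+(d-1)\theta R|z_i|=-\theta R|z_i| .
\]
Hence $|z_i|<3\kappa\theta^{-1}R^{-d-2}$.
\end{proof}

\begin{prop}\label{prop:lower}
We have $\mu(X)\gg m^{d(d+3)/2}$.
\end{prop}

\begin{proof}
Since $\mu(X)\geq1$, we may assume that $m$ is large. We first attach a minimal model of $X$ to every chamber $\Sigma$ of $\cH_Y$. By (H3) there is a unique $w\in W_Y$ with $w\Sigma\subset\Mov^\circ(Y)$. For $g\in G$ the element $gwg^{-1}$ has the same property, so $w$ commutes with $G$. It therefore preserves $M$ and $\cH_Y$, and $w\Sigma$ is a Mori chamber of $X$ by Lemma~\ref{lem:quot}.

Every element of $\Bir(X)$ lifts to an element of $\Bir(Y)$ normalizing $G$ \cite[Section~2.3]{PS}. So two chambers which give isomorphic minimal models are related by a monodromy operator preserving $M$. By (M1), they are related by some $\gamma\in O(\Lambda)$ with $\gamma v=\pm v$.

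Consider the pairs $(v',\Sigma)$ where $v'\in\mathcal V$ and $\Sigma$ is a chamber of $\cH_Y$ of diameter at most $1$ such that $\varphi_{v'}(\Sigma)$ meets $B_{v'}$. The chambers in Lemma~\ref{lem:small} have volume $O(R^{-d(d+2)})$. Together with Lemma~\ref{lem:orbit}, this shows that the number of pairs is
\[
\gg R^d\cdot R^{d(d+2)}=m^{d(d+3)/2}.
\]

Suppose that $(v_1,\Sigma_1)$ and $(v_2,\Sigma_2)$ give isomorphic minimal models, and take $\gamma$ as above with $\gamma\Sigma_1=\Sigma_2$. The isometry $\psi=\varphi_{v_2}\gamma\varphi_{v_1}^{-1}$ sends $v_1$ to $\pm v_2$, and it sends a point of $B_{v_1}$ to a point at distance at most $1$ from $B_{v_2}$. So there is a fixed compact set of positive $2$-planes of $\Lambda_\R$ which meets its image under $\psi$. The group $O(\Lambda)$ acts properly discontinuously on the space of positive $2$-planes. Hence $\psi$ lies in a finite set independent of $m$ and $X$. The first pair, the isometry $\psi$ and the sign determine the second pair. So each minimal model comes from $O(1)$ pairs.
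\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:enriques}]
In each dimension there are finitely many deformation types of IHS manifolds with $b_2\geq5$ \cite[Corollary~1.3]{EM}, and Theorem~\ref{thm:uniform} applies to them. If $b_2(\X)\leq4$ and $(b_2(\X),\rho)\neq(4,2)$, then $\rho=1$, and all cone data of rank one are isomorphic. This proves (i). Since $m\asymp n$ and $d(d+3)/2=e(\rho)$, items (ii) and (iii) are Propositions~\ref{prop:upper} and~\ref{prop:lower}.
\end{proof}

\begin{thebibliography}{EFGMS25}

\bibitem[AV15]{AV15} E.~Amerik and M.~Verbitsky, \emph{Rational curves on hyperk\"ahler manifolds}, Int. Math. Res. Not. (2015), no.~23, 13009--13045.

\bibitem[AV17]{AV17} E.~Amerik and M.~Verbitsky, \emph{Morrison--Kawamata cone conjecture for hyperk\"ahler manifolds}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{50} (2017), 973--993.

\bibitem[AV20]{AV20} E.~Amerik and M.~Verbitsky, \emph{Collections of parabolic orbits in homogeneous spaces, homogeneous dynamics and hyperk\"ahler geometry}, Int. Math. Res. Not. (2020), no.~1, 25--38.

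\bibitem[AMRT10]{AMRT} A.~Ash, D.~Mumford, M.~Rapoport and Y.-S.~Tai, \emph{Smooth compactifications of locally symmetric varieties}, 2nd ed., Cambridge Univ. Press, 2010.

\bibitem[BP83]{BP} W.~Barth and C.~Peters, \emph{Automorphisms of Enriques surfaces}, Invent. Math. \textbf{73} (1983), 383--411.

\bibitem[BHT15]{BHT} A.~Bayer, B.~Hassett and Y.~Tschinkel, \emph{Mori cones of holomorphic symplectic varieties of K3 type}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{48} (2015), 941--950.

\bibitem[BM14]{BM} A.~Bayer and E.~Macr\`i, \emph{MMP for moduli of sheaves on K3s via wall-crossing: nef and movable cones, Lagrangian fibrations}, Invent. Math. \textbf{198} (2014), 505--590.

\bibitem[Bea83]{Bea} A.~Beauville, \emph{Some remarks on K\"ahler manifolds with $c_1=0$}, in: Classification of algebraic and analytic manifolds, Progr. Math. \textbf{39}, Birkh\"auser, 1983, 1--26.

\bibitem[BCHM10]{BCHM} C.~Birkar, P.~Cascini, C.~Hacon and J.~McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

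\bibitem[BNWS11]{BNWS} S.~Boissi\`ere, M.~Nieper-Wi{\ss}kirchen and A.~Sarti, \emph{Higher dimensional Enriques varieties and automorphisms of generalized Kummer varieties}, J. Math. Pures Appl. \textbf{95} (2011), 553--563.

\bibitem[DORV26]{DORV} F.~A.~Denisi, C.~Onorati, F.~Rizzo and S.~Viktorova, \emph{Birational automorphism groups in families of hyper-K\"ahler manifolds}, arXiv:2601.16090.

\bibitem[EFGMS25]{EFGMS} P.~Engel, S.~Filipazzi, F.~Greer, M.~Mauri and R.~Svaldi, \emph{Boundedness of some fibered K-trivial varieties}, preprint, 2025.

\bibitem[EM26]{EM} P.~Engel and M.~Mauri, \emph{Hyperk\"ahler SYZ conjecture}, arXiv:2610.12277.

\bibitem[FK94]{FK} J.~Faraut and A.~Kor\'anyi, \emph{Analysis on symmetric cones}, Oxford Univ. Press, 1994.

\bibitem[Gac25]{Gac} C.~Gachet, \emph{Well-clipped cones under finite quotients and applications to the cone conjecture}, arXiv:2504.01753.

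\bibitem[HT13]{HT} B.~Hassett and Y.~Tschinkel, \emph{Hodge theory and Lagrangian planes on generalized Kummer fourfolds}, Mosc. Math. J. \textbf{13} (2013), 33--56.

\bibitem[Huy99]{Huy} D.~Huybrechts, \emph{Compact hyperk\"ahler manifolds: basic results}, Invent. Math. \textbf{135} (1999), 63--113.

\bibitem[KL88]{KL} R.~Kannan and L.~Lov\'asz, \emph{Covering minima and lattice-point-free convex bodies}, Ann. of Math. \textbf{128} (1988), 577--602.

\bibitem[Kaw97]{Kaw} Y.~Kawamata, \emph{On the cone of divisors of Calabi--Yau fiber spaces}, Internat. J. Math. \textbf{8} (1997), 665--687.

\bibitem[KLM19]{KLM} A.~L.~Knutsen, M.~Lelli-Chiesa and G.~Mongardi, \emph{Wall divisors and algebraically coisotropic subvarieties of irreducible holomorphic symplectic manifolds}, Trans. Amer. Math. Soc. \textbf{371} (2019), 1403--1438.

\bibitem[KM83]{KM} J.~Koll\'ar and T.~Matsusaka, \emph{Riemann--Roch type inequalities}, Amer. J. Math. \textbf{105} (1983), 229--252.

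\bibitem[LP16]{LP} C.~Lehn and G.~Pacienza, \emph{Deformations of singular symplectic varieties and termination of the log minimal model program}, Algebr. Geom. \textbf{3} (2016), 392--406.

\bibitem[Loo14]{Loo} E.~Looijenga, \emph{Discrete automorphism groups of convex cones of finite type}, Compos. Math. \textbf{150} (2014), 1939--1962.

\bibitem[Mar11]{Mar11} E.~Markman, \emph{A survey of Torelli and monodromy results for holomorphic-symplectic varieties}, in: Complex and differential geometry, Springer Proc. Math. \textbf{8}, 2011, 257--322.

\bibitem[Mar23]{Mar23} E.~Markman, \emph{The monodromy of generalized Kummer varieties and algebraic cycles on their intermediate Jacobians}, J. Eur. Math. Soc. \textbf{25} (2023), 231--321.

\bibitem[MY15]{MY} E.~Markman and K.~Yoshioka, \emph{A proof of the Kawamata--Morrison cone conjecture for holomorphic symplectic varieties of $K3^{[n]}$ or generalized Kummer deformation type}, Int. Math. Res. Not. (2015), no.~24, 13563--13574.

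\bibitem[Mon15]{Mon15} G.~Mongardi, \emph{A note on the K\"ahler and Mori cones of hyperk\"ahler manifolds}, Asian J. Math. \textbf{19} (2015), 583--591.

\bibitem[Mon16]{Mon16} G.~Mongardi, \emph{On the monodromy of irreducible symplectic manifolds}, Algebr. Geom. \textbf{3} (2016), 385--391.

\bibitem[MQ24]{MQ} M.~Monti and A.~Quedo, \emph{The Kawamata--Morrison cone conjecture for generalized hyperelliptic variety}, preprint, 2024.

\bibitem[Mor93]{Mor} D.~R.~Morrison, \emph{Compactifications of moduli spaces inspired by mirror symmetry}, Ast\'erisque \textbf{218} (1993), 243--271.

\bibitem[Nam85]{Nam} Y.~Namikawa, \emph{Periods of Enriques surfaces}, Math. Ann. \textbf{270} (1985), 201--222.

\bibitem[Nik84]{Nik} V.~V.~Nikulin, \emph{On a description of the automorphism groups of Enriques surfaces}, Soviet Math. Dokl. \textbf{30} (1984), 282--285.

\bibitem[OS11]{OS} K.~Oguiso and S.~Schr\"oer, \emph{Enriques manifolds}, J. reine angew. Math. \textbf{661} (2011), 215--235.

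\bibitem[OAI26]{OAI} OpenAI, \emph{The strong hyperk\"ahler SYZ conjecture}, preprint, 2026, github.com/openai/math.

\bibitem[PS26]{PS} G.~Pacienza and A.~Sarti, \emph{On the cone conjecture for Enriques manifolds}, \'Epijournal G\'eom. Alg\'ebrique (2026), arXiv:2303.07095.

\bibitem[PR94]{PR} V.~Platonov and A.~Rapinchuk, \emph{Algebraic groups and number theory}, Academic Press, 1994.

\bibitem[Pre12]{Pre} A.~Prendergast-Smith, \emph{The cone conjecture for abelian varieties}, J. Math. Sci. Univ. Tokyo \textbf{19} (2012), 243--261.

\bibitem[Ste85]{Ste} H.~Sterk, \emph{Finiteness results for algebraic K3 surfaces}, Math. Z. \textbf{189} (1985), 507--513.

\bibitem[Ver13]{Ver} M.~Verbitsky, \emph{Mapping class group and a global Torelli theorem for hyperk\"ahler manifolds}, Duke Math. J. \textbf{162} (2013), 2929--2986; erratum, ibid. \textbf{169} (2020), 1037--1038.

\bibitem[Yos16]{Yos} K.~Yoshioka, \emph{Bridgeland's stability and the positive cone of the moduli spaces of stable objects on an abelian surface}, Adv. Stud. Pure Math. \textbf{69} (2016), 473--537.

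\end{thebibliography}

\end{document}
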